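# Negative Curvature on the Complements of Projective Hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Contents.** 1. Introduction. 2. Some tools from the theory of exponential sums. 3. Flat curves. 4. Nonexistence of flat curves in generic complements. 5. Metrics of Poincaré type and harmonic measures. 6. Flat curves associated to harmonic measures. 7. Negative curvature of generic complements of at least $n+1$ hypersurfaces. 8. Complements of three plane curves.

## 1 Introduction

The classical way to prove that a complex manifold is hyperbolic is to put a metric of negative curvature on it. Such a metric carries more information than hyperbolicity: Demailly [De, §8] found hyperbolic surfaces which admit none. We study the existence of these metrics for the manifolds of the following conjecture. It goes back to Kobayashi and Zaidenberg, and was stated in this form by Dethloff, Schumacher and Wong [DSW].

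**Conjecture 1.1** *Let $S=\mathcal C(d_1,\dots,d_k)$ parametrize the systems of hypersurfaces $\Gamma_1,\dots,\Gamma_k\subset\mathbb P_n$ of degrees $d_1,\dots,d_k$, and put $\Gamma=\bigcup\Gamma_i$. If $d=\sum d_i\ge 2n+1$, then outside a proper algebraic subset of $S$ the manifold $\mathbb P_n\setminus\Gamma$ is complete hyperbolic and hyperbolically embedded.*

Grauert [Gr] approached the case of three plane quadrics by means of negatively curved jet metrics. According to [DSW] this left technical problems open, and the main theorem of [DSW] settles $\mathcal C(2,2,2)$ by value distribution theory instead. Berteloot and Duval [BD] treated plane curves with three components. For $k\ge n+1$, Noguchi, Winkelmann and Yamanoi [NWY1] proved algebraic degeneracy of entire curves in every dimension. The algebraic curves in very general complements were studied in [Ch] and [PR]. Recently Guo, Hou and Xie proved the conjecture for $n=2$ [GHX1], a sharp second main theorem on surfaces [GHX2], and hyperbolicity of almost every complement for $k=1$ and large $n$ [GHX3].

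These proofs of hyperbolicity do not produce a metric of negative curvature. Such metrics have been constructed for line arrangements [Co]. In high degree one also has the positivity of the logarithmic cotangent bundle [BrD]. For three generic quadrics this source is missing: Hou, Huynh, Merker and Xie [HHMX, Proposition 1.5] showed that there is no nonzero negatively twisted logarithmic symmetric differential.

Our main result (Theorem 7.1) is the following strengthening of the conjecture in the range $k\ge n+1$.

> *For every $n$, every $k\ge n+1$ and all degrees with $d\ge2n+1$, outside a proper algebraic subset of $S$ the complement $\mathbb P_n\setminus\Gamma$ carries a smooth complete Finsler metric which has holomorphic curvature at most $-1$ and dominates a multiple of the Fubini–Study metric.*

The degree bound cannot be lowered, since the complement of $2n$ hyperplanes in general position contains a copy of $\mathbb C^*$. The metric has Poincaré growth along $\Gamma$. We also determine exactly which normal crossing systems with $k\ge n+1$ admit such a metric: the only obstructions are certain algebraic curves of bounded degree.

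For three smooth transversal quadrics the metric exists if and only if no line meets their union in just two points (Theorem 8.1). This gives the main theorem of [DSW] with a stronger conclusion, and without its condition on 18 auxiliary lines. Example 8.2 shows that, already for three plane curves, hyperbolic embeddedness does not imply the existence of the metric.

Hyperbolicity alone for $k\geq n+1$ could also be assembled from [NWY1], [Ch] and [FMZ], so the new point is the curvature. We do not treat $k\le n$, and we do not know whether the metric can be chosen Hermitian.

The method is as follows. If the metric does not exist, the Hahn–Banach theorem gives a harmonic measure on a space of 2-jets, as in the work of Sullivan [Su] and Harvey–Lawson [HL]. The complement is finite over a torus. We show that the support of the measure contains a special, possibly cuspidal, curve lying over a translate of a one-parameter subgroup. Theorems on exponential sums turn this curve into an algebraic one of bounded degree, and a deformation argument excludes those for generic $\Gamma$.

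Section 2 collects the facts on exponential sums. Sections 3 and 4 contain the algebraic part of the proof, and sections 5 and 6 the analytic part. They are combined in section 7. Section 8 deals with the plane.

## 2 Some tools from the theory of exponential sums

An *exponential sum* with $t$ terms is a function $\sum_{a=1}^t c_ae^{\nu_az}$, with nonzero constants $c_a$ and distinct *frequencies* $\nu_a\in\mathbb C$. Its zeroes have multiplicity less than $t$. We quote three theorems.

**Theorem of Pólya** [Po]. *A nonzero exponential sum has $LR/2\pi+O(1)$ zeroes in $|z|\le R$, counted with multiplicity. Here $L$ is the perimeter of the convex hull of the frequencies, a segment being counted twice.*

**Theorem of Ritt** [Ri]. *An entire function which is a root of a monic polynomial whose coefficients are exponential sums is itself an exponential sum.*

**Theorem of Fuchs, Mantova and Zannier** [FMZ]. *If $g\in\mathbb C[x]$ is a root of a monic polynomial of degree at most $q$ whose coefficients are polynomials in $x$ with at most $t$ terms, then the number of terms of $g$ is bounded by a function of $q$ and $t$.*

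**Lemma 2.1** *In Ritt's theorem the number of terms of the root is bounded by a function of the degree of the equation and of the numbers of terms of its coefficients.*

*Proof:* The equation is an identity in the group ring of the free abelian group $\Lambda$ generated by all frequencies involved. Choose a homomorphism $\Lambda\to\mathbb Z$ which is injective on the frequencies of the root. It turns the equation into one between Laurent polynomials. Multiply the root by a high power of the variable and apply the third theorem. $\square$

A Laurent polynomial on $(\mathbb C^*)^r$ has *degree at most $M$* if its exponents $u$ satisfy $|u_i|\le M$. For $\nu\in\mathbb C^r$ put
$$\partial_\nu=\sum\nu_it_i\,\partial/\partial t_i,\qquad \ell(z)=(e^{\nu_1z},\dots,e^{\nu_rz}).$$
We call $\nu$ *$M$-generic* if the numbers $\langle u,\nu\rangle$, $u\in\mathbb Z^r$, $|u_i|\le M$, are distinct. In that case no nonzero Laurent polynomial of degree at most $M$ vanishes along $\ell$.

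The auxiliary polynomial in the next proof is the usual one for counting intersections with a set of codimension two (cf. [NWY2]).

**Lemma 2.2** *Given $r$ and $h$, there is an $M\ge h$ with the following property. Let $\nu$ be $M$-generic, and let $R_j$ be finitely many quotients of Laurent polynomials of degree at most $h$ such that all $R_j\circ\ell$ are entire. Then there is a $\kappa\in\mathbb Z^r\setminus\{0\}$ with $|\kappa_i|\le M$ such that $\partial_\kappa$ is tangent to the polar divisors of all $R_j$.*

*Proof:* The constants $c_i>0$ below depend only on $r$ and $h$. Write $R_j=A_j/B_j$ with coprime Laurent polynomials of bounded degree. Consider all differences of two exponents occurring in the same $B_j$. If these do not span $\mathbb Q^r$, there is a bounded integer vector $\kappa\neq0$ orthogonal to them. Then $\partial_\kappa B_j$ is a constant multiple of $B_j$, and we are done.

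Otherwise one of the differences $u$, belonging to some $B_j$, satisfies $|\langle u,\nu\rangle|\ge c_1|\nu|$. By Pólya's theorem $B_j\circ\ell$ has at least $c_2|\nu|R-O(1)$ distinct zeroes in $|z|\le R$. The map $\ell$ sends them into $Z=\{A_j=B_j=0\}$. For $r=1$ this set is empty, a contradiction.

For $r\ge2$ the set $Z$ has codimension two and bounded degree. So the restrictions to $Z$ of the Laurent polynomials of degree at most $M$ span a space of dimension at most $c_3M^{r-2}$. Hence there is a $Q\ne0$ of degree at most $M$ with
$$\partial_\nu^{\,i}Q|_Z=0\qquad\text{for }0\le i<\lfloor M^2/c_3\rfloor .$$
The function $Q\circ\ell$ is nonzero and has at most $c_4M|\nu|R+O(1)$ zeroes in $|z|\le R$. Therefore $c_2\lfloor M^2/c_3\rfloor\le c_4M$, which is false for large $M$. $\square$

## 3 Flat curves

We call $(X,D)$ an *admissible pair* if the following holds.

- $X\subset\mathbb P_n$ is a closed submanifold of dimension $m$, connected if $m\ge1$.
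- $D=D_0+\dots+D_l$ is a normal crossing divisor on $X$ with $l\ge m$.
- Each $D_i$ is smooth and is cut out transversally by a form $P_i$ of degree $d_i$.

We put $U=X\setminus D$.

We say that $s\in S$ has normal crossings if the $\Gamma_i$ are smooth and their sum is a reduced normal crossing divisor. Suppose this holds and $k\ge n+1$. Then each $X_I=\bigcap_{i\in I}\Gamma_i$ with $|I|\le n$, together with the remaining $\Gamma_j$, is an admissible pair. The corresponding open sets $U_I$ are the *strata*. In particular $U_\emptyset=\mathbb P_n\setminus\Gamma$.

Let $m\ge1$, let $e$ be a common multiple of the $d_i$, and put $G_i=P_i^{e/d_i}$. The $G_i$ have no common zero on $X$, so
$$\pi=(G_1/G_0,\dots,G_l/G_0):U\to T=(\mathbb C^*)^l$$
is a finite morphism. Put $\omega=(d\pi_1/\pi_1,\dots,d\pi_l/\pi_l)$. Let $x_1,\dots,x_N$ be the monomials of degree $e$ divided by $G_0$. They embed $X\setminus D_0$ as a closed submanifold of $\mathbb C^N$, and the $\pi_i$ are linear in them.

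In this section *bounded* means bounded in terms of $n$, $l$, $e$ and $\deg X$. Each $x_j$ satisfies a monic equation of bounded degree whose coefficients are polynomials of bounded degree in the $\pi_i$. To see this, use $m+1$ general linear combinations of the $G_i$ as a Noether normalization.

Let $A\subset U$ be a closed irreducible algebraic curve. Its normalization is a compact curve of genus $g$ with $i$ punctures. Let $\beta$ be the degree of the common zero divisor of the $dx_j$ on it. Thus a branch of $A$ of multiplicity $a$ at a point of $U$ contributes $a-1$ to $\beta$. We put
$$\chi(A)=2g-2+i-\beta .$$
This is the logarithmic form of the obstruction to negative curvature in [De, §8].

**Lemma 3.1** *Let $\eta$ be a general linear combination of the components of $\omega$, pulled back to the normalization of $A$. Then $\chi(A)\ge0$, with equality if and only if all $dx_j/\eta$ are holomorphic off the punctures. In that case all components of $\omega$ are constant multiples of $\eta$.*

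*Proof:* Since $\pi$ is proper, some $\pi_i$ has a zero or a pole at each puncture. So $\eta$ has a simple pole at every puncture, and it has $2g-2+i$ zeroes. Its zero divisor contains the common zero divisor of the $dx_j$, which gives the first assertion. If the two divisors agree, the quotient of any component of $\omega$ by $\eta$ is holomorphic on the compact curve, hence constant. $\square$

**Definition 3.2** *A* flat curve *in $U$ consists of a connected Riemann surface $C$, a finite branched covering $p:C\to\mathbb C$ and a holomorphic map $f:C\to U$ such that*

1. *$\pi\circ f=b\cdot\exp(\lambda p)$ for some $b\in T$ and $\lambda\in\mathbb C^l\setminus\{0\}$,*
2. *all $d(x_j\circ f)/dp$ are holomorphic on $C$.*

**Proposition 3.3** *If $U$ contains a flat curve, then it contains an algebraic curve $A$ of bounded degree with $\chi(A)=0$.*

*Proof:* We proceed in four steps.

a) *The curve is described by exponential sums with a bounded number of terms.* Replace $C$ by the normalization of the image of $(p,f)$. Then the degree $q$ of $p$ is at most the cardinality of a fibre of $\pi$, so it is bounded. Choose a linear form $y$ in the $x_j$ which separates a general fibre of $p$, and put
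$$H(z,Y)=\prod_{c\in p^{-1}(z)}(Y-y(c)),\qquad H_j(z,Y)=\sum_{c\in p^{-1}(z)}x_j(c)\prod_{c'\ne c}(Y-y(c')).$$
On $C$ we have $x_j=H_j(p,y)/H_Y(p,y)$, where $H_Y=\partial H/\partial Y$.

The coefficients of $H$ and $H_j$ are entire functions of $z$, and they are polynomials of bounded degree in the $x_j(c)$. So they satisfy monic equations of bounded degree whose coefficients are polynomials of bounded degree in $b\exp(\lambda z)$. By Lemma 2.1 they are exponential sums with a bounded number of terms.

Let $\nu_1,\dots,\nu_r$ be the distinct numbers among their frequencies and the $\lambda_i$. Then the coefficients, and the functions $b_ie^{\lambda_iz}$, are the restrictions to $\ell$ of linear forms in the coordinates $t_a$ of $T'=(\mathbb C^*)^r$. We call these functions on $T'$ the *data*.

b) *We may assume that $\nu$ is generic.* Fix a function $M(r,h)$, and suppose the data have degree at most $h$. If $\nu$ is not $M(r,h)$-generic, then $\ell$ lies in a subtorus of codimension one and bounded degree. We restrict the data to this subtorus and repeat. After a bounded number of steps we reach a torus, again called $T'\cong(\mathbb C^*)^r$, on which the data have bounded degree $h$ and $\nu$ is $M(r,h)$-generic. We have $r\ge1$ since $\lambda\neq0$. The original $t_a$ remain distinct characters, and they generate the character group of $T'$.

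All Laurent polynomials constructed below have degree bounded in terms of $h$ and the bounded quantities above. We choose $M(r,h)$ so large that Lemma 2.2 applies to them, and that each of them vanishes identically if it vanishes along $\ell$.

Let $\varphi:T'\to T$ be the translate of a homomorphism given by the data, so that $\varphi\circ\ell=b\exp(\lambda z)$. The monic equations of a) now hold on $T'$. Hence the data are invariant under the identity component of the kernel of this homomorphism. By linear independence of characters all $t_a$ are trivial on that component. So $\varphi$ is finite.

c) *The curve extends to a covering of $T'$.* The polynomial $H$ is irreducible over $\mathbb C(T')$. Indeed, monic factors would have coefficients in $\mathbb C[T']$ and would restrict to $\ell$, whereas $C$ is connected. Let $W$ be the normalization of $T'$ in the field $\mathbb C(T')[Y]/(H)$, and put $\xi_j=H_j/H_Y$.

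The point $\xi=(\xi_j)$ satisfies the equations of $X\setminus D_0$, which can be taken of bounded degree, and also $\pi(\xi)=\varphi$. For after clearing denominators and dividing by $H$, the remainders of these equations vanish along $\ell$. In particular the $\xi_j$ are integral over $\mathbb C[T']$, and $\xi:W\to U$ is a morphism.

d) *We change the direction.* The coefficients of the characteristic polynomial of $\partial_\nu\xi_j$ over $\mathbb C(T')$ are rational functions of bounded degree, with powers of the discriminant of $H$ as denominators. Along $\ell$ they are symmetric functions of the values of $dx_j/dp$, so they are entire. Let $\kappa$ be the vector given by Lemma 2.2 for these functions. We claim that all $\partial_\kappa\xi_j$ are regular on $W$.

Since $W$ is normal, it suffices to check this at a general point of each ramification divisor. There the covering has the form $(w,y)\mapsto(w^a,y)$. So holomorphic vector fields tangent to the corresponding branch component $\Delta\subset T'$ lift holomorphically. This settles the case where $\partial_\kappa$ is tangent to $\Delta$.

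In the other case $\Delta$ is not one of the polar divisors, so the $\partial_\nu\xi_j$ are regular at our point. Moreover $\partial_\nu$ is not tangent to $\Delta$. Otherwise the equation $Q$ of $\Delta$ would divide $\partial_\nu Q$, and comparing Newton polytopes would give $\partial_\nu Q=cQ$. This contradicts the genericity of $\nu$, as $Q$ divides the discriminant. Thus $\partial_\kappa$ is locally a holomorphic multiple of $\partial_\nu$ plus a field tangent to $\Delta$, and the claim follows.

Now pull $W$ back by $t\mapsto b't^\kappa$, $t\in\mathbb C^*$, for a general $b'\in T'$. Let $A$ be the image under $\xi$ of a component. Since $\varphi$ is finite, $A$ is a curve. It lies over a coset of bounded degree in $T$, so its degree is bounded. On the component $\eta$ is a nonzero multiple of $dt/t$, and $t\,d\xi_j/dt=\partial_\kappa\xi_j$ is regular. Hence $\chi(A)=0$ by Lemma 3.1. $\square$

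## 4 Nonexistence of flat curves in generic complements

We use the variational method of Clemens, Ein and Voisin [Vo] in its logarithmic form [PR]. Without the term $\beta$, the inequality (2) below is Chen's [Ch].

**Proposition 4.1** *Let $k\ge n+1$ and $d\ge2n+1$, and fix $B$. There is a proper algebraic subset $V\subset S$ such that every $s\in S\setminus V$ has normal crossings, and no stratum of $s$ contains a curve $A$ of degree at most $B$ with $\chi(A)=0$.*

*Proof:* The curves of degree at most $B$ in the strata form finitely many algebraic families. After stratifying these, we may normalize them simultaneously with $g$, $i$ and $\beta$ constant. Suppose that a family with $\chi=0$, lying in the strata $U_I$, dominates $S$. After taking a multisection and shrinking, its base is étale over the vector space of all $(P_1,\dots,P_k)$, and the punctures are disjoint sections.

Let $(\mathcal X,\mathcal D)$ be the universal pair with fibres $(X,D)$, where $X=X_I$ has dimension $m$. Let $f:C\to X$ be the compactified normalization of one member of the family, of degree $\delta$ and with set of punctures $\Sigma$. Put
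$$\mathcal N=\operatorname{coker}\big(T_C(-\log\Sigma)\to f^*T_X(-\log D)\big).$$
The map does not vanish at the punctures, so the torsion of $\mathcal N$ has length $\beta$. As $K_X+D=\mathcal O(d-n-1)$, we get
$$\deg(\mathcal N/\text{torsion})=\chi(A)-(d-n-1)\delta. \tag{1}$$
By the snake lemma $\mathcal N$ is also the cokernel of the logarithmic tangent map of the total family, restricted to $C$. So it is a quotient of $f^*T_{\mathcal X}(-\log\mathcal D)$.

Global sections generate $T_{\mathcal X}(-\log\mathcal D)\otimes\mathcal O(1)$ off $\mathcal D$. To see this, write a vector field as $(\xi,\dot P)$, where $\xi$ has coefficients quadratic in the homogeneous coordinates $z$, and the forms $\dot P_i(Z)$ depend linearly on $z$. The following fields are logarithmic:

- any $\xi$, with $\dot P$ chosen linearly in $P$ such that $\dot P_i(z)=-\xi P_i$;
- $\xi=0$ and $\dot P_i=(z_aZ_b-z_bZ_a)Q(Z)$ for one $i$, where $\deg Q=d_i-1$;
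- $\xi=0$ and $\dot P_i=z_aP_i$ for one $i$.

The second kind gives all forms vanishing at $z$, so these fields span the tangent space of $\mathcal X$ at every point off $\mathcal D$.

It follows that the left side of (1) is at least $-(m-1)\delta$. Therefore
$$\chi(A)\ge(d-n-m)\delta\ge(d-2n)\delta>0, \tag{2}$$
a contradiction. $\square$

## 5 Metrics of Poincaré type and harmonic measures

A *Finsler metric* on $U$ is a function $F$ on the tangent bundle which is smooth and positive off the zero section and satisfies $F(cv)=|c|F(v)$. It has *holomorphic curvature at most $-1$* if
$$4\,\partial\bar\partial\log F(f')\ge F(f')^2$$
for every holomorphic germ $f:(\mathbb C,0)\to U$ with $f'\ne0$. Along a germ, $\partial$ and $\bar\partial$ stand for $\partial/\partial z$ and $\partial/\partial\bar z$.

Let $(X,D)$ be admissible. Put
$$L_i=-\log\big(|P_i(z)|^2/\|z\|^{2d_i}\big),\qquad \tau_i=1/L_i,$$
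where the $P_i$ are scaled so that $L_i\ge1$. Give $E=T_X\oplus\mathbb C^{l+1}$ the sum of the Fubini–Study and the Euclidean metric. For $v\in T_U$ put
$$\hat v=(v,\partial\log L_0(v),\dots,\partial\log L_l(v))\in E.$$
Then $|\hat v|$ is a complete metric on $U$. Near a point of $D$ it is equivalent to the product of Poincaré metrics on punctured discs and discs. We say that $F$ is *of Poincaré type* if $F(v)/|\hat v|$ is bounded above and below by positive constants.

Let $\mathcal M=\mathbb P(E)\times[0,1]^{l+1}$, where $\mathbb P(E)$ is the bundle of lines. We look for our metric among the
$$F_\psi(v)=e^{\psi([\hat v],\tau)}\,|\hat v|,\qquad \psi\in C^\infty(\mathcal M).$$

Along a germ $f$ put $v=f'$ and $a_i=\partial\log L_i$. Let $w$ be the covariant $\partial$-derivative of $\hat v$. After a change of parameter the germ is *normalized*, that is, $|\hat v|=1$ and $w\perp\hat v$ at $0$. We have
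$$\partial\tau_i=-\tau_ia_i,\qquad \bar\partial a_i=-|a_i|^2+d_i\tau_i|v|^2,\qquad\bar\partial v=0. \tag{3}$$
So in a local trivialization the derivatives $\partial$, $\bar\partial$, $\partial\bar\partial$ of $(f,\tau,\hat v)$ at $0$ are real affine functions of $w$, with coefficients depending continuously on $(\tau,\hat v)\in[0,1]^{l+1}\times E$.

Compactify the variable $w$ by a sphere at infinity. Let $J$ be the closure of the set of triples $(\tau,\hat v,w)$ coming from normalized germs in $U$. This is a compact space. For real $\psi\in C^2(\mathcal M)$ the quantities
$$\mathsf D\psi=\frac{\partial\psi}{\sqrt{1+|w|^2}},\qquad \Box\psi=\frac{\partial\bar\partial\psi}{1+|w|^2},\qquad K=\frac{\partial\bar\partial\log|\hat v|}{1+|w|^2},$$
computed along the germ at $0$, extend continuously to $J$. At the points at infinity $K=1/2$. We shall use the rules
$$\Box(\varphi\psi)=\varphi\Box\psi+\psi\Box\varphi+2\operatorname{Re}\mathsf D\varphi\,\overline{\mathsf D\psi},\qquad \Box\,\theta(\psi)=\theta'(\psi)\Box\psi+\theta''(\psi)|\mathsf D\psi|^2 .$$

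**Definition 5.1** *The pair $(X,D)$ is* negative *if $K+\Box\psi>0$ on $J$ for some $\psi\in C^\infty(\mathcal M)$. A finite positive measure $\mu$ on $J$ is* harmonic *if $\int\Box\psi\,d\mu=0$ for all $\psi\in C^2(\mathcal M)$.*

For a negative pair, compactness of $J$ gives $\partial\bar\partial\log F_\psi(f')\ge cF_\psi(f')^2$ with $c>0$. So a constant multiple of $F_\psi$ is a metric of Poincaré type with holomorphic curvature at most $-1$. A pair of dimension $0$ is negative, since $J$ is empty.

**Lemma 5.2** *If $(X,D)$ is not negative, there is a harmonic measure $\mu\ne0$ with $\int K\,d\mu\le0$. It is a sum of harmonic measures, each of which is carried over $U$ or over one of the $D_i$.*

*Proof:* The affine space $K+\Box\, C^\infty(\mathcal M)$ misses the open cone of positive functions in $C(J)$. A separating functional is a nonzero positive measure $\mu$ which is nonpositive on this affine space. So it annihilates all $\Box\psi$, and $\int K\,d\mu\le0$.

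Let $\eta$ be a smooth function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Then $\eta_R=\eta(R^{-1}\log L_i)$ is a smooth function of $\tau_i\in[0,1]$. By (3), $\mathsf D\eta_R$ and $\Box\eta_R$ are $O(1/R)$ uniformly on $J$. Letting $R\to\infty$ in $\int\Box(\eta_R\psi)\,d\mu=0$, we see that the restriction of $\mu$ to $\{\tau_i>0\}$ is harmonic. So is the remainder, which lies over $D_i$. We do this for each $i$ in turn. $\square$

**Lemma 5.3** *Suppose that the admissible pair formed by $D_0$ and the traces of $D_1,\dots,D_l$ is negative. Then $\int K\,d\mu>0$ for every harmonic measure $\mu\neq0$ carried over $D_0$.*

*Proof:* Let $E'=T_{D_0}\oplus\mathbb C^l$, and let $F'=e^{\psi'}|\cdot|$ be the function on $E'\times[0,1]^l$ given by the hypothesis. On the subbundle $E'\oplus\mathbb C$ of $E|_{D_0}$, and for $\tau_0=0$, define $\psi$ by
$$e^\psi\,|(v',a_0)|=\big(F'(v')^4+|a_0|^4\big)^{1/4}.$$
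This function is of class $C^2$, and we extend it to $\psi\in C^2(\mathcal M)$. We claim that for some $c>0$
$$K+\Box\psi\ge\frac c{1+|w|^2}\qquad\text{over }D_0. \tag{4}$$
This proves the lemma, because $\int K\,d\mu=\int(K+\Box\psi)\,d\mu$ is then positive unless $\mu$ is carried at infinity, where $K=1/2$.

Take a sequence of normalized germs $f$ converging to a point of $J$ over $D_0$, and put $q=1+|w|$. Choose coordinates $(\xi,y)$ in which $D_0=\{\xi=0\}$ and the other local components of $D$ are hyperplanes $y_j=0$. Write $f=(\xi,h)$. All estimates below are at $z=0$.

From $a_0=O(1)$ and $\partial a_0=O(q)$ we get $\xi'/\xi=O(L_0)$ and $(\xi'/\xi)'=O(qL_0)$. Hence
$$\xi=o(1),\qquad \xi'=o(1),\qquad\xi''=o(q). \tag{5}$$
Put $L_0^\flat=-\log|\xi|^2$, and $L_j^\flat=L_j(0,h)$ for $j\ge1$. Then $L_j^\flat=L_j(1-\varepsilon_j)$ with $\varepsilon_j=\tau_j\,\varphi_j(f)$. Here the $\varphi_j$ are fixed smooth functions, and those with $j\ge1$ vanish on $D_0$. By (3), (5) and $\tau_0\to0$,
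$$\varepsilon_j,\ \partial\varepsilon_j,\ \partial\bar\partial\varepsilon_j=o(1),\qquad \partial^2\varepsilon_j,\ \partial^2\bar\partial\varepsilon_j=o(q).$$

Now compare the curve $\gamma=(f,\tau,\hat v)$ with the curve $\gamma^\flat$ which has base point $(0,h)$, parameters $(0,1/L_1^\flat,\dots,1/L_l^\flat)$, and vector $(h',\partial\log L_0^\flat,\dots,\partial\log L_l^\flat)$. Their values differ by $o(1)$. Their derivatives $\partial,\bar\partial,\partial\bar\partial$ are $O(q)$ and differ by $o(q)$. So the values of $\partial\bar\partial(\psi+\log|\cdot|)$ along the two curves differ by $o(q^2)$.

Along $\gamma^\flat$ the function $\psi+\log|\cdot|$ equals $\frac14\log(F_1^4+F_2^4)$. Here $F_1=F_{\psi'}(h')$ is the negatively curved metric on the stratum, and $F_2=|\xi'|/(|\xi|L_0^\flat)$ is the Poincaré metric. Both satisfy $\partial\bar\partial\log F_i\ge c_1F_i^2$ where they do not vanish. The inequality of Grauert and Reckziegel [GR], which is the convexity of $\log(e^s+e^t)$, gives
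$$\tfrac14\,\partial\bar\partial\log(F_1^4+F_2^4)\ge c_1\frac{F_1^6+F_2^6}{F_1^4+F_2^4}\ge c .$$
If one $F_i$ vanishes at $0$, its fourth power is $O(|z|^4)$, and the inequality remains true. Dividing by $1+|w|^2$ and passing to the limit gives (4). $\square$

## 6 Flat curves associated to harmonic measures

In this section $\mu$ is a harmonic measure carried over $U$. Put $\mathcal P=\mathbb P(T_U)$. A germ $f$ has the holomorphic lift $(f,[f'])$ to $\mathcal P$. For a normalized germ let $\zeta$ be the derivative of the lift at $0$, divided by $\sqrt{1+|w|^2}$.

This extends continuously to all points of $J$ over $U$. The projection of $\zeta$ to $U$ is $v/\sqrt{1+|w|^2}$, and at the points at infinity $\zeta$ is a nonzero vertical vector. For a smooth function $u$ on an open subset of $\mathcal P$ we put $\mathsf Du=\zeta(u)$, and let $\Box u$ be the Levi form of $u$ on $\zeta$. This agrees with the previous notation. Since $\mathcal P$ is a closed submanifold of $\mathbb P(E|_U)$, we have $\int\Box\psi\,d\mu=0$ for all $\psi\in C^\infty_c(\mathcal P)$.

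The function $\rho=\sum\log L_i$ exhausts $\mathcal P$, and $\mathsf D\rho$ and $\Box\rho$ are bounded by (3). For $Z\subset\mathcal P$ let $\mu_Z$ be the restriction of $\mu$ to the points over $Z$. The next lemma adapts the usual cut-off argument for positive currents (cf. [Si]).

**Lemma 6.1** *Let $Z\subset\mathcal P$ be a smooth, locally closed algebraic subvariety.*

*a) The vector $\zeta$ is tangent to $Z$ almost everywhere for $\mu_Z$, and $\int\Box\psi\,d\mu_Z=0$ for all $\psi\in C_c^\infty(Z)$.*

*b) Let $u\in C^\infty(Z)$ satisfy $u\le c(1+\rho)$, and $\Box u\ge-c$ almost everywhere, for some $c>0$. Then $\int\Box u\,d\mu_Z\le0$.*

*Proof:* First suppose that a) holds for $Z$, that $\Box u\ge-c$, and that the sets $\{u\ge t\}$ are compact. Take a smooth convex $\theta$ with $\theta=0$ on $(-\infty,-3]$, $\theta''>0$ on $[-2,-1]$ and $\theta'=1$ on $[-\frac12,\infty)$. Testing with $R\,\theta(u/R)$ gives
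$$\int\theta'(u/R)\,\Box u\,d\mu_Z+\frac1R\int\theta''(u/R)\,|\mathsf Du|^2\,d\mu_Z=0. \tag{6}$$
By Fatou's lemma $\Box u$ is integrable, and
$$\int\Box u\,d\mu_Z\le0,\qquad\int_{-2R\le u\le-R}|\mathsf Du|^2\,d\mu_Z=O(R). \tag{7}$$

Let $Y\subsetneq\mathcal P$ be closed and algebraic. It is the common zero set of finitely many sections $s_a$ of some $S^j\Omega_X\otimes\mathcal O(t)$. The function
$$u_Y=\log\frac{\sum\|s_a(v)\|^2}{|\hat v|^{2j}}-\rho$$
is bounded above and has compact superlevel sets in $\mathcal P\setminus Y$. Also $\Box u_Y$ is bounded below, since $K$ is bounded. As a) is trivial for open sets, (7) applies to $u_Y$ on $\mathcal P\setminus Y$.

Put $\eta_R=\eta(u_Y/R)$, where now $\eta=0$ on $(-\infty,-2]$ and $\eta=1$ on $[-1,\infty)$. By (7), the integrals of $|\mathsf D\eta_R|^2$ and $|\Box\eta_R|$ are $O(1/R)$. Letting $R\to\infty$ in $\int\Box(\eta_R\psi)\,d\mu=0$, we see that $\mu_{\mathcal P\setminus Y}$ annihilates $\Box\psi$ for all $\psi\in C_c^\infty(\mathcal P)$. The same then holds for $\mu_Y$, and for $\mu_Z=\mu_{\overline Z}-\mu_{\overline Z\setminus Z}$.

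Take $\psi=\varphi\sum|g_a|^2$, where the $g_a$ are local equations of $Z$ and $\varphi\ge0$ has small support. On $Z$ we have $\Box\psi=\varphi\sum|dg_a(\zeta)|^2$. So $\zeta$ is tangent to $Z$ almost everywhere, and a) follows.

For b), note that (6) also holds with $u=-\rho$. Since $\mathsf D\rho$ is bounded, it gives $\int\Box\rho\,d\mu_Z=0$. Now apply (7) to $u+\varepsilon u_Y-(c+1)\rho$, where $Y=\overline Z\setminus Z$, and let $\varepsilon\to0$. $\square$

**Proposition 6.2** *If $\mu\ne0$ and $\int K\,d\mu\le0$, then $U$ contains a flat curve.*

*Proof:* The proof has four steps.

a) *Choice of a subvariety.* Let $\overline Z\subset\mathcal P$ be minimal among the closed algebraic sets with $\mu_{\overline Z}\ne0$ and $\int K\,d\mu_{\overline Z}\le0$. For a proper closed algebraic subset $Y$ of it, either $\mu_Y=0$ or $\int K\,d\mu_Y>0$. Since $K=1/2$ at infinity, we conclude:

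$(*)$ For every nonempty Zariski open $Z\subset\overline Z$ we have $\int K\,d\mu_Z\le0$, and the points with $w$ finite have positive $\mu_Z$-measure.

Choose such a $Z$ which is smooth and irreducible, and which projects into a smooth locally closed subvariety $U_1\subset U$ on which $\pi$ is an immersion. This is possible because $\pi$ is finite.

If $w$ is finite and $\zeta$ is tangent to $Z$, then $v$ is tangent to $U_1$. By $(*)$ and Lemma 6.1 a), this Zariski closed condition holds on all of $Z$. Hence $\omega(v)\ne0$ on $Z$, and
$$\Phi=(\pi,[\omega]):Z\to T\times\mathbb P_{l-1}$$
is an immersion.

b) *The direction $[\omega]$ does not move.* Put
$$u=\log\big(|\omega(v)|/|\hat v|\big).$$
The components of $\omega$ are linear combinations of the $\partial L_i$, so $u\le\rho+O(1)$. Moreover $\Box u=\sigma-K$, where $\sigma\geq0$ is a fixed positive multiple of the squared Fubini–Study length of $d[\omega](\zeta)$. Lemma 6.1 b) and $(*)$ give
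$$\int\sigma\,d\mu_Z\le\int K\,d\mu_Z\le0 .$$
Therefore
$$d[\omega](\zeta)=0\ \text{ almost everywhere},\qquad\int\Box u\,d\mu_Z=0. \tag{8}$$
The same argument applies after any further shrinking of $Z$.

Let $\mathcal L$ be the nonsingular foliation of $T\times\mathbb P_{l-1}$ with leaves $z\mapsto(b\exp(\lambda z),[\lambda])$. By (8), the nonzero vector $d\Phi(\zeta)$ is tangent to $\mathcal L$ almost everywhere. By $(*)$, the foliation is tangent to $\Phi(Z)$ everywhere. So the closure $W$ of $\Phi(Z)$ is a union of leaves. We shrink $Z$ so that $\Phi$ is a finite unramified covering of a smooth Zariski open subset $W^\circ\subset W$, and we pull $\mathcal L$ back to $Z$.

c) *The support $\Sigma\subset Z$ of the image of $\mu_Z$ is a union of leaves.* This is a familiar property of harmonic measures on foliations [Ga]. In a flow box with leaf coordinate $z$ and transversal coordinates $t$, we have $\zeta=c\,\partial/\partial z$ with $c\ne0$ almost everywhere. Test with $\varphi(z)\alpha(t)$, where $\alpha\ge0$. This shows that the image of $|c|^2\alpha\,\mu_Z$ on the $z$-disc is a nonnegative harmonic function. Such a function is identically zero or everywhere positive. Shrinking the support of $\alpha$ to a point gives the assertion.

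Take a point of $\Sigma$ with image $(b,[\lambda])$, and put $\ell(z)=(b\exp(\lambda z),[\lambda])$. The set $\ell^{-1}(W\setminus W^\circ)$ is discrete in $\mathbb C$. Pull back the covering $\Phi$ to its complement, and let $C^\circ$ be the component through our point. It maps into $\Sigma$.

We complete $C^\circ$ to a finite branched covering $p:C\to\mathbb C$. Since $\pi$ is finite, the map $C^\circ\to U$ extends to a holomorphic map $f:C\to U$ with $\pi\circ f=b\exp(\lambda p)$.

d) *The functions $dx_j/dp$ have no poles.* Fix $z_0\in\mathbb C$. Take a small closed flow box $\overline\Delta\times\overline B$ of $\mathcal L$ around $\ell(z_0)$, with coordinates $(z,t)$. We choose it so that $t=0$ is the curve $\ell$, and so that the components $\lambda(t)$ of $\partial/\partial z$ in the invariant frame of $T$ depend only on $t$. We may also assume that
$$W\cap(\partial\Delta\times\overline B)\subset W^\circ .$$

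The function $g=\partial x_j/\partial z$ is holomorphic on the part of $Z$ over the box. The part over $\partial\Delta\times\overline B$ is compact, so $\log|g|+|z|^2<a$ there for some constant $a$.

Let $\theta$ be smooth and convex, with $\theta=0$ on $(-\infty,0]$ and $0<\theta'\le1$ on $(0,\infty)$. Let $\alpha\in C_c^\infty(B)$ satisfy $0\le\alpha\le1$ and $\alpha(0)=1$. Then
$$G=\alpha(t)\,\theta\big(\log|g|+|z|^2-a\big),$$
extended by zero, is smooth on $Z$. Almost everywhere it satisfies
$$\Box G\ge\alpha\,\theta'\,|dz(\zeta)|^2\ge0 .$$

The part of $Z$ over the box projects into a compact subset of $U$. If $v$ is scaled so that $\omega(v)=\lambda(t)$, we therefore have $|g|=|dx_j(v)|=O(|\hat v|)$. So $u\le-\log^+|g|+O(1)$ over the box, and $u+G\le\rho+O(1)$ on $Z$. Applying Lemma 6.1 b) to $u+G$ and using (8), we get $\int\Box G\,d\mu_Z\le0$.

Consequently $\Sigma$ misses the open set where $\alpha\theta'>0$. In particular $|dx_j/dp|\le e^a$ on $C^\circ$ over $\Delta$. So $dx_j/dp$ is holomorphic over $z_0$, and the curve is flat. $\square$

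## 7 Negative curvature of generic complements of at least $n+1$ hypersurfaces

**Theorem 7.1** *Let $S=\mathcal C(d_1,\dots,d_k)$ with $k\ge n+1$.*

*a) There is a number $B=B(n,d_1,\dots,d_k)$ such that for every $s\in S$ with normal crossings the following are equivalent:*

1. *$\mathbb P_n\setminus\Gamma$ carries a Finsler metric of Poincaré type with holomorphic curvature at most $-1$.*
2. *$\chi(A)>0$ for every irreducible algebraic curve $A$ in every stratum.*
3. *$\chi(A)>0$ for all such curves of degree at most $B$.*

*b) If $\sum d_i\ge2n+1$, these conditions hold for all $s$ outside a proper algebraic subset $V\subset S$.*

**Remark 7.2** *By the Ahlfors–Schwarz lemma the Kobayashi metric dominates a positive multiple of the metric in 1. So these complements are complete hyperbolic and hyperbolically embedded.*

*Proof of the Theorem:* Let $B$ be a common bound for all strata in Proposition 3.3. Part b) follows from a) and Proposition 4.1. Clearly 2 implies 3.

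Assume 3. By Proposition 3.3 no stratum contains a flat curve. We show by induction on the dimension that the admissible pairs on all $X_I$ are negative. If one is not, take the measure of Lemma 5.2. By Lemma 5.3 and the induction hypothesis, $K$ has positive integral for each nonzero part of it over the boundary. So the part over $U_I$ is nonzero, and $K$ has nonpositive integral for it. Proposition 6.2 now gives a flat curve, a contradiction. The case $I=\emptyset$ yields 1.

Finally let $F$ be as in 1, and let $A\subset U_I$. For $v\in T_{U_I}$ define $\hat v\in E$ by taking the components with index in $I$ to be zero. Put
$$F^*(v)=\limsup F(v_1)\qquad(v_1\in T_{U_\emptyset},\ \hat v_1\to\hat v).$$
This function is upper semicontinuous, homogeneous and comparable to $|\hat v|$.

Let $h$ be a germ in $U_I$ with $h'\neq0$, and take vectors $v_\nu$ realizing the upper limit at $h'(0)$. Use coordinates $(\xi,y)$ with $\Gamma_i=\{\xi_i=0\}$ for $i\in I$. Then $v_\nu=f_\nu'(0)$ for germs
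$$f_\nu(z)=\big((\xi_{i\nu}e^{c_{i\nu}z})_{i\in I},\ h(z)+p_\nu+q_\nu z\big),$$
where $p_\nu,q_\nu\to0$ and $c_{i\nu}=o(\log|\xi_{i\nu}|^{-1})$. On a fixed small disc $\widehat{f_\nu'}$ converges uniformly to $\widehat{h'}$. So the functions $\log F(f_\nu')$ are uniformly bounded there, and their Laplacians have a positive lower bound. Passing to the limit in the mean value inequality shows that $\log F^*(h')$ is strictly subharmonic.

Suppose $\chi(A)=0$. Let $h$ be the normalization map of $A$, and let $\eta$ be as in Lemma 3.1. The function $\log(F^*(dh)/|\eta|)$ is strictly subharmonic on the complement of a finite set in a compact curve. It is bounded above near the zeroes of $\eta$ by Lemma 3.1, and near the punctures because $\eta$ has simple poles there. So it is constant, which is absurd. Hence 1 implies 2. $\square$

The metric gives a second main theorem with truncation one and without exceptional set. Let $T(f,r)$ be the characteristic function, and let $\overline N_f(\Gamma,r)$ count the points of $f^{-1}(\Gamma)$ without multiplicity.

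**Corollary 7.3** *Under the conditions of Theorem 7.1 a), 1–3, there is a $c>0$ such that every nonconstant entire curve $f:\mathbb C\to\mathbb P_n$ with $f(\mathbb C)\not\subset\Gamma$ satisfies*
$$c\,T(f,r)\le\overline N_f(\Gamma,r)+O(\log r)$$
*outside a set of finite measure.*

*Proof:* Put $u=\log F(f')$ and
$$T_F(r)=\frac1{2\pi}\int_1^r\frac{dt}t\int_{|z|<t}e^{2u}.$$
Near $z_0\in f^{-1}(\Gamma)$ the function $u+\log|z-z_0|$ is bounded above, so it extends subharmonically. By Jensen's formula, $T_F(r)-\overline N_f(\Gamma,r)$ is at most the mean of $u$ over $|z|=r$, plus a constant. By concavity of the logarithm and Borel's growth lemma, this mean is at most $O(\log^+T_F(r)+\log r)$ outside a set of finite measure. Finally $T_F$ dominates a fixed multiple of $T(f,\cdot)$. $\square$

## 8 Complements of three plane curves

If three components have degree at least two, the criterion becomes explicit. The computation extends the one in [DSW, Proposition 4.1] to curves with cusps and arbitrarily many punctures.

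**Theorem 8.1** *Let $\Gamma\subset\mathbb P_2$ be a normal crossing curve with smooth components, at least three of which have degree at least two. The following are equivalent:*

1. *$\mathbb P_2\setminus\Gamma$ carries a Finsler metric of Poincaré type with holomorphic curvature at most $-1$.*
2. *$\mathbb P_2\setminus\Gamma$ is hyperbolic.*
3. *Every line meets $\Gamma$ in at least three points.*

*Proof:* Only the implication from 3 to 1 needs proof. A component of degree $d_i$ gives a stratum with $\chi=(d-3)d_i>0$. By Theorem 7.1 it remains to show that a curve $A\subset\mathbb P_2\setminus\Gamma$ with $\chi(A)=0$ is a line, since it then has exactly two punctures.

Let $\delta$ be the degree of $A$ and $\delta^\vee$ its class. Let $m_P$ be the multiplicity of the branch at a puncture $P$. Plücker's formula reads
$$\delta^\vee=2g-2+2\delta-\beta-\sum_P(m_P-1).$$
Hence
$$0=\chi(A)=\delta^\vee-2\delta+\sum_Pm_P. \tag{9}$$

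Let $d_1,d_2,d_3\ge2$. For $j=1,2,3$ let $d_jo_j(P)$ be the intersection multiplicity of the branch at $P$ with $\Gamma_j$. Then $\sum_Po_j(P)=\delta$ and $\min_jo_j(P)=0$.

By Lemma 3.1 the residues of $\omega$ at the punctures are proportional. So modulo $(1,1,1)$ all vectors $(o_1,o_2,o_3)(P)$ lie on one real line. After renumbering, this line is spanned by $(1,x,0)$ with $0\le x\le1$. Each vector is therefore $c_P(1,x,0)$ or $c_P(0,1-x,1)$ with $c_P\ge0$, and the $c_P$ of either type add up to $\delta$.

At a node of $\Gamma$ the number $m_P$ is the smaller of the two intersection multiplicities. Thus
$$\sum_Pm_P\ge\delta\,\big(\min(d_1,d_2x)+\min(d_3,d_2(1-x))\big)\ge2\delta .$$
By (9) we get $\delta^\vee=0$, so $A$ is a line. $\square$

For three transversal quadrics, a line meeting $\Gamma$ only in $P$ and $Q$ must cut out the divisors $2P$, $2Q$ and $P+Q$ on them. So condition 3 is exactly condition (3) of [DSW, §6], and their condition (4) is not needed.

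When lines occur among the components, the first two assertions are no longer equivalent.

**Example 8.2** *There is a normal crossing system in $\mathcal C(1,1,6)$ whose complement is complete hyperbolic and hyperbolically embedded, but carries no Finsler metric with holomorphic curvature at most $-1$.*

Let $\Gamma_1$ be the line at infinity and $\Gamma_2=\{x=1\}$. Put $H=y^2-x^3$ and $Q=y^2-3x^2+3x-1$. Let $\Gamma_3$ be the sextic
$$P=Q^3+HR=0,$$
where $R$ is a very general cubic. On the cuspidal cubic $\{H=0\}$ we have $Q=(x-1)^3$. So the base points of this system are $(1,\pm1)$. There $\Gamma_3$ is smooth and transversal to $\Gamma_2$, and by Bertini's theorem $\Gamma$ has normal crossings.

The curve $A=\{H=0\}\setminus\Gamma$ has $g=0$, $i=3$ and $\beta=1$, so $\chi(A)=0$. The last argument in the proof of Theorem 7.1 excludes every metric with curvature at most $-1$. No growth assumption is needed here, because the Ahlfors–Schwarz lemma gives the bound at the punctures.

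For the other curves we repeat the proof of Proposition 4.1, varying only $R$. Let $\xi$ be a linear vector field on $\mathbb C^3$ tangent to $\Gamma_1$ and $\Gamma_2$; the Euler field is allowed. Choose a cubic form $\dot R$, with coefficients cubic in $z$, such that $\dot R(z)=-\xi P$. Then $(H\xi,\dot R)$ annihilates $P$. Together with the fields $(0,\dot R)$ for which $\dot R(z)=0$, these fields generate the logarithmic tangent bundle twisted by $\mathcal O(3)$ off $\Gamma\cup A$.

So (1) gives $\chi\ge5\delta-3\delta>0$ for every curve other than $A$. In particular all algebraic curves in the complement have hyperbolic normalization.

By [NWY1], an entire curve omitting a normal crossing divisor in $\mathbb P_n$ with at least $n+1$ smooth components and degree at least $n+2$ is algebraically degenerate. Hence our complement contains no nonconstant entire curve. Each $\Gamma_i$ meets the other components in at least three points, so Green's criterion [Gre] shows that the complement is complete hyperbolic and hyperbolically embedded. $\square$
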